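# NON-UNIQUENESS FOR THE SEISMIC GENERALIZED RADON TRANSFORM IN SMOOTH MEDIA

Claude

*Autonomous unpublished manuscript*

ABSTRACT. To leading order at high frequency, singly scattered waves give the integrals of a reflectivity function over isochrones. These are the Riemannian spheres or ellipsoids of the wave speed. When the speed is real analytic, data from an arbitrarily small aperture determine a localized reflectivity. We show that this is false for smooth speeds in every dimension $n\ge3$. For a sufficiently small aperture, any smooth isotropic speed has an arbitrarily small smooth perturbation, supported in an arbitrarily small ball, for which the transform has an infinite dimensional kernel. The null functions are smooth and supported in the same ball, and their data vanish for all times. The result covers zero-offset, common-offset and single-source acquisition, with or without the geometrical optics weight. In particular, the support theorem for geodesic spheres with centers on a hypersurface does not extend from analytic to smooth metrics.

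## 1. Introduction

In seismic, sonar and radar imaging a pulse is emitted at a source and its echo is recorded at a receiver. The echo at time $t$ comes from the isochrone, the set of points for which the travel times to source and receiver add up to $t$. Integration of the reflectivity over isochrones defines a generalized Radon transform. The surfaces and the weight are both determined by the wave speed.

For constant speed, uniqueness is classical for spheres centered on a plane [6] and for ellipsoids with one focus fixed [14]. The problem with variable speed goes back to Lavrent'ev and Romanov, whose theory uses invariance or analyticity of the family of surfaces [10, 14]. For smooth speeds Beylkin constructed a parametrix [1, 2]. It recovers the visible singularities, but it does not decide whether the transform is injective.

In the analytic category injectivity follows by the method of Boman and Quinto [5]. This was carried out for geodesic spheres with centers on a hypersurface in [13], and for general families in [8, 11] (section 2). A small aperture suffices. If all singularities are visible, injectivity persists under small smooth perturbations [8]. That argument needs a Sobolev stability estimate, which is not available for a limited aperture. To our knowledge, uniqueness for a smooth speed and a limited aperture has remained open.

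For the geodesic ray transform, local uniqueness holds without analyticity [16, 17]. In the other direction, Boman found smooth positive weights for which the Radon transform over lines has a kernel [3, 4]; see [7] for hyperplanes. These examples are the closest earlier work. In them the weight is a free function of the point and the surface, and it is fitted to the null function. That freedom is absent here, since only one function of position can be varied.

In this paper we show that uniqueness fails for smooth speeds if $n\ge3$. The building block, which we call a needle, is a thin lens surrounded by a reflector. The reflector is almost invisible except in the shadow of the lens, and the response of the pair is an arbitrary function of the azimuth about its axis (Proposition 4.2). A plane wave decomposition [9] reduces general data to such functions (section 3). Needles can be placed so that none shadows another, and they then reproduce given data to infinite order (section 5). The main result is Theorem 6.2, and its consequence for geodesic spheres is Corollary 7.1. As in [3], a null function is a series of ever finer pieces. The idea of cancelling a smooth error by a product of fine perturbations is familiar from [12].

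## 2. The generalized Radon transform over isochrones

Throughout, $n\ge3$. A speed is a smooth function $c$ on $\mathbb R^n$ that is bounded above and below by positive constants. Rays are geodesics of $c^{-2}dx^2$, and $d_c$ is the distance. Away from $r$ and its cut locus, the geometrical optics amplitude $a_c(r,x)>0$ is defined by

$$2\nabla_x d_c\cdot\nabla_x a_c+a_c\Delta_x d_c=0,\qquad \lim_{x\to r}|x-r|^{(n-1)/2}a_c(r,x)=1. \tag{1}$$

Gradients, lengths and angles are Euclidean.

Let the source $s(y)$ and the receiver $r(y)$ depend smoothly on $y\in\mathbb R^{n-1}$. Fix $\gamma\in\mathbb R$ and put

$$T_c(y,x)=d_c(s(y),x)+d_c(r(y),x),\qquad w_c(y,x)=\big(a_c(s(y),x)\,a_c(r(y),x)\big)^\gamma .$$

The generalized Radon transform is

$$R_cf(y,t)=\int\delta(t-T_c(y,x))\,w_c(y,x)f(x)\,dx. \tag{2}$$

The weight of single scattering theory corresponds to $\gamma=1$, and the unweighted transform to $\gamma=0$. We shall work with

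$$\mathcal R_cf=R_cf\quad(\gamma\ne0),\qquad \mathcal R_cf(y,t)=\int_{-\infty}^tR_cf(y,t_1)\,dt_1\quad(\gamma=0),$$

which has the same kernel as $R_c$.

Fix a speed $c_0$, a parameter $y_0$, and a scattering point, taken as the origin. We write $T_0,w_0$ for $T_{c_0},w_{c_0}$. Let $\theta_s(y,x)$ and $\theta_r(y,x)$ be the unit directions in which the minimizing $c_0$-rays from $s(y)$ and $r(y)$ arrive at $x$. Their values at $(y_0,0)$ are $\bar\theta_s,\bar\theta_r$, and the corresponding rays are called the reference rays.

**Assumption 1.** *The origin differs from $s(y_0)$ and $r(y_0)$ and lies in the cut locus of neither. We have $\bar\theta_s\neq-\bar\theta_r$, and $y\mapsto\theta_r(y,0)\in S^{n-1}$ is a local diffeomorphism at $y_0$.*

**Assumption 2.** *Either $s(y)=r(y)$ for all $y$, in which case we put $j=2$, or $\bar\theta_s\ne\bar\theta_r$, in which case we put $j=1$.*

For comparison we recall the analytic result. It is not used below.

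**Theorem 2.1.** [11, 13] *Let $c_0,s,r$ be real analytic and let Assumption 1 hold. Suppose that $y\mapsto\nabla T_0/|\nabla T_0|(y,0)$ is a local diffeomorphism at $y_0$. If $f$ is supported sufficiently near the origin and $R_{c_0}f(y,t)=0$ for all $t$ and all $y$ near $y_0$, then $f=0$.*

The additional hypothesis is the Bolker condition. For zero offset and for a fixed source it follows from Assumption 1.

We need the stability of the rays under perturbation of the speed.

**Lemma 2.2.** *Let $\alpha>0$. Let $Y$ be a sufficiently small closed ball about $y_0$, $\Omega_0$ a sufficiently small open ball about $0$, and let $c-c_0\in C_c^\infty(\Omega_0)$ be sufficiently small in $C^3$. Then the following holds for $(y,x)\in Y\times\Omega_0$, and likewise with $s$ in place of $r$.*

(i) *The point $x$ is outside the cut locus of $r(y)$. The minimizing ray is the only $c$-ray from $r(y)$ to $x$ in a certain $C^1$ neighborhood of the reference ray. This neighborhood does not depend on $c,y,x$.*

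(ii) *Every chord joining two points of this ray in $\Omega_0$ makes an angle less than $\alpha$ with the line $\mathbb R\bar\theta_r$.*

*Proof.* The reference ray is the unique minimizer between its endpoints, which are not conjugate. A limit of minimizers is a minimizer, so the minimizing rays converge to it in $C^1$ as $(c,y,x)\to(c_0,y_0,0)$. The inverse function theorem for the exponential map, with $(c,y)$ as parameters, gives (i). The reference ray is embedded. Hence the points in (ii) lie on a short final arc, on which the tangent is close to $\bar\theta_r$. □

## 3. Decomposition in functions of azimuth

Put $\nu=\nabla T_0(y_0,0)$, $H=\{v\mid\nu\cdot v=1\}$ and $V=\nu^\perp$. Since $\nu$ is a positive multiple of $\bar\theta_s+\bar\theta_r$, the vectors $\bar\theta_s,\bar\theta_r$ have positive multiples $\hat\theta_s,\hat\theta_r$ in $H$. If $j=1$ let $b=(\hat\theta_s+\hat\theta_r)/2$. If $j=2$ let $b$ be any point of $H$ other than $\hat\theta_r$.

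Choose a basis $v_1,\dots,v_{n-1}$ of $V$ with no element parallel to $\hat\theta_r-b$. The planes

$$\Pi_i=\operatorname{span}(b,v_i)$$

then contain neither $\bar\theta_r$ nor $\bar\theta_s$. Fix $\alpha>0$ such that both vectors make an angle greater than $2\alpha$ with every $\Pi_i$.

The axes of the needles will have the directions

$$e=e(i,\lambda)=b+\lambda v_i .$$

Let $\pi_e$ be the orthogonal projection on $e^\perp$, and let $S_e$ be the unit sphere of $e^\perp$. The azimuth of a vector $v\notin\mathbb Re$ is $\omega_e(v)=\pi_ev/|\pi_ev|$. For $A\in C^\infty(S_e)$ define

$$DA(v)=\begin{cases}\Delta(A\circ\omega_e)(v)=|\pi_ev|^{-2}(\Delta_{S_e}A)(\omega_e(v)),&\gamma\ne0,\\[2pt] |\pi_ev|^{-1}A(\omega_e(v)),&\gamma=0.\end{cases}$$

We put $q=n+2$.

**Lemma 3.1.** *There are $\lambda_0>0$, open neighborhoods $K_r,K_s\subset S^{n-1}$ of $\bar\theta_r,\bar\theta_s$ with closures disjoint from the $\Pi_i$, and a linear map $F\mapsto(A_{i,\lambda})$ defined on $C^\infty(S^{n-1})$, with the following properties. The function $A_{i,\lambda}(\omega)$, $\omega\in S_{e(i,\lambda)}$, is smooth in $(\lambda,\omega)$ and supported in $|\lambda|<\lambda_0$. Its $C^m$ norm is at most $C_m\|F\|_{C^{m+q}}$, and*

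$$F(\theta)=\sum_i\int DA_{i,\lambda}(\theta)\,d\lambda,\qquad\theta\in K_r. \tag{3}$$

*If $j=1$, then $A_{i,\lambda}$ vanishes on $\omega_e(K_s)$.*

*Proof.* First let $B\in C^\infty(H)$ be supported in the unit ball about $\hat\theta_r$. Fourier inversion in $v-b\in V$, written in polar coordinates, gives

$$B(v)=\int_{S(V)}\Gamma(\xi,\xi\cdot(v-b))\,d\xi,\qquad\|\Gamma\|_{C^m}\le C_m\|B\|_{C^{m+n}} .$$

Here $S(V)$ is the unit sphere of $V$, and we may take $\Gamma$ real. Multiply $\Gamma(\xi,u)$ by a fixed compactly supported cutoff in $u$, in such a way that the identity remains true on that unit ball. Then $\Gamma(\xi,u)=\int_{u'<u}\partial_u\Gamma(\xi,u')\,du'$.

Take a partition of unity $(\chi_i)$ on $S(V)$ with $\xi\cdot v_i\neq0$ on $\operatorname{supp}\chi_i$. In the $i$-th term substitute $u'=\lambda\,\xi\cdot v_i$. The condition $u'<\xi\cdot(v-b)$ becomes $\xi\cdot(v-e)>0$, so that

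$$B(v)=\sum_i\int\Big(\int_{\xi\cdot(v-e)>0}\chi_i(\xi)\,|\xi\cdot v_i|\,\partial_u\Gamma(\xi,\lambda\,\xi\cdot v_i)\,d\xi\Big)d\lambda .$$

The inner integral is supported in a fixed interval $|\lambda|<\lambda_0$. It is a smooth function of $\lambda$ and of the direction of $v-e\in V$, with no further loss of derivatives, as one sees by rotating the hemisphere to a fixed one. The map $\pi_e:V\to e^\perp$ is invertible and $\pi_e(v-e)=\pi_ev$. Therefore

$$B(v)=\sum_i\int A'_{i,\lambda}(\omega_e(v))\,d\lambda \tag{4}$$

near $\hat\theta_r$, with a loss of $n+1$ derivatives. If $B$ is extended to be homogeneous of degree $0$, then (4) holds on a conic neighborhood of $\bar\theta_r$.

Let $\gamma\ne0$. Subtract from $F$ a multiple of a fixed function supported away from $\bar\theta_r$, so as to make its mean zero. Solve $\Delta_{S^{n-1}}B=F$ and cut $B$ off near $\bar\theta_r$. Applying $\Delta$ to (4) gives (3) with $A=A'$.

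Let $\gamma=0$. Extend $F$ to be homogeneous of degree $-1$, solve $v_1\cdot\nabla B=F$ on $H$ by integration along lines, and cut $B$ off near $\hat\theta_r$. Now apply $v_1\cdot\nabla$ to (4). The function $v_1\cdot\nabla(A'\circ\omega_e)$ is invariant along $e$ and homogeneous of degree $-1$, so it has the form $DA$.

Finally let $j=1$. The vectors $\hat\theta_r-e$ and $\hat\theta_s-e$ equal $\pm(\hat\theta_r-b)-\lambda v_i$, and neither is a positive multiple of the other. Hence $\omega_e(\bar\theta_r)\ne\omega_e(\bar\theta_s)$. For small $K_r,K_s$ we can multiply $A_{i,\lambda}$ by a cutoff, smooth in $(\lambda,\omega)$, which equals $1$ near $\omega_e(K_r)$ and $0$ near $\omega_e(K_s)$. □

We now fix $Y$ and $\Omega_0$ as in Lemma 2.2. We take them so small that, on a neighborhood of $Y\times\overline\Omega_0$, the map $y\mapsto\theta_r(y,x)$ is an embedding and

$$\theta_r\in K_r,\qquad\theta_s\in K_s,\qquad e(i,\lambda)\cdot\nabla T_0\ge\tfrac12\quad(|\lambda|\le\lambda_0). \tag{5}$$

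## 4. The response of a needle

Let $h>0$ be a small parameter. A family of functions $g_h$ belongs to $S^\mu$ if $\|g_h\|_{C^m}\le C_mh^{\mu-m}$ for every $m$. If the family carries further indices, the constants are required to be uniform in them. All estimates below are then uniform as well.

In this section and the next an integer $k\ge3$ is fixed, and constants may depend on it. We use the scales

$$\kappa=h^{q+4},\quad \ell=\kappa^3,\quad\eta=\kappa^4,\quad\sigma=\kappa^6,\quad\rho=\kappa^7,\quad\varepsilon=\rho^{k+1}. \tag{6}$$

Let $p$ range over a compact ball in $\Omega_0$, and let $e=e(i,\lambda)$ with $|\lambda|\le\lambda_0$. Write $x=p+\zeta e+X$ with $X\in e^\perp$. The needle with center $p$ and direction $e$ is the set $\{|\zeta|\le\ell,\ |X|\le2\sigma\}$.

Choose $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi^2=1$. Choose a smooth radial function $\beta$ of $n-1$ variables, supported in the unit ball, with $\int\beta=1$. The lens of the needle is the change of speed

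$$c^{-1}=c_0^{-1}+\varepsilon M,\qquad M(x)=\varphi(\zeta/\ell)\,\beta(X/\rho). \tag{7}$$

The $C^k$ norm of $\varepsilon M$ is $O(\rho)$.

Put $N=3k+n+5$ and choose $\psi\in C_c^\infty(1,2)$ such that

$$\int\psi(u)\,du=\int\psi(u)\frac{du}u=1,\qquad\int\psi(u)u^{n-2+m}du=0\quad(0\le m<N). \tag{8}$$

This is possible because the powers of $u$ are distinct when $n\ge3$. Let $A\in C^\infty(S_e)$, with $A=0$ on $\omega_e(K_s)$ if $j=1$. The reflector with profile $A$ is

$$f(x)=\frac{\varphi(\zeta/\ell)\,\Psi(X/\sigma)}{\varepsilon\rho^{n-1}\ell\,|e|\,\sigma_\gamma},\qquad\Psi(X)=\psi(|X|)A(X/|X|), \tag{9}$$

where $\sigma_\gamma=1$ for $\gamma\ne0$ and $\sigma_0=\sigma$.

We first describe the shadow of the lens. Put $\theta=\theta_r(y,p)$, and identify $\{e,\theta\}^\perp$ with $\mathbb R^{n-2}$ by a smooth orthonormal frame. For $Z$ in this space, let $\Phi(\xi,Z,\tau)$ be the point reached from $p+\xi e+Z$ by following the vector field $\theta_r(y,\cdot)$ over a length $\tau$. This is a diffeomorphism near $0$, uniformly in $(y,p,\lambda)$. We use the scaled coordinates

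$$x=\Phi(\ell\xi,\rho Z,\sigma\tau). \tag{10}$$

It is convenient to regard $\kappa=\rho/\sigma$ and

$$\iota=(\ell,\ \sigma/\ell,\ \varepsilon/\kappa)$$

as four independent small parameters. The quantities $\sigma,\rho,\varepsilon,\rho/\ell$ are monomials in them which vanish at $\iota=0$. We call a function *regular* if it is smooth in the scaled coordinates, in $(y,p,\lambda)$, and in $(\kappa,\iota)$ up to and including zero. For the values (6) we have $|\iota|=O(\kappa^3)$.

**Lemma 4.1.** *On the part of the needle where $|X|\ge\sigma$,*

$$d_c(r(y),x)-d_{c_0}(r(y),x)=\varepsilon\rho\,U,\qquad\log\frac{a_c(r(y),x)}{a_{c_0}(r(y),x)}=\frac\varepsilon\kappa W .$$

*The functions $U,W$ vanish there unless $\tau>0$ and $|\xi|+|Z|\le C$. For $\tau>0$ they are regular, and at $\iota=0$*

$$U=\varphi(\xi)P(Z),\qquad W=-\tfrac12c_0(p)\,\tau\,\varphi(\xi)\Delta_ZP(Z), \tag{11}$$

*where $P(Z)=\int\beta(Z+u\,\pi_e\theta)\,du$.*

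*Proof.* Near the lens we use $\hat\tau=\tau/\kappa$ in place of $\tau$. The lens lies in $|\xi|+|Z|+|\hat\tau|<C_0$ for a constant $C_0$. Since $X$ vanishes for $Z=\tau=0$, the functions $X/\rho$, $\zeta/\ell$ and $M$ are regular in $(\xi,Z,\hat\tau)$. The operators $\rho\nabla$ and $\rho^2\Delta$ have regular coefficients. At $\iota=0$,

$$M=\varphi(\xi)\beta(Z+\hat\tau\pi_e\theta),\qquad\rho^2\Delta=\Delta_Z+|\pi_e\theta|^{-2}\partial_{\hat\tau}^2 .$$

Put $W=\kappa\hat W$. The eikonal equation and (1) become

$$2c_0^{-1}\partial_{\hat\tau}U+\varepsilon|\rho\nabla U|^2=2c_0^{-1}M+\varepsilon M^2,$$

$$2c_0^{-1}\partial_{\hat\tau}\hat W+2\varepsilon(\rho\nabla U)\cdot(\rho\nabla\hat W)=-\rho^2\Delta U-2\rho\,(\rho\nabla U)\cdot\nabla\log a_{c_0},$$

with zero data at $\hat\tau=-C_0$. At $\iota=0$ the characteristics are the $\hat\tau$-lines. Smooth dependence of the characteristics on parameters therefore gives regular solutions for $|\hat\tau|\le C_0$. The function $\beta(Z+\hat\tau\pi_e\theta)$ is even in $\hat\tau$. Hence at $\iota=0$ and $\hat\tau=C_0$,

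$$U=\varphi P,\qquad\hat W=-\tfrac12c_0(p)\,C_0\,\varphi\,\Delta_ZP .$$

For $\tau\ge\kappa C_0$ we have $M=0$. The operators $\rho\nabla$ and $\rho^2\Delta$ also have regular coefficients in $(\xi,Z,\tau)$, and the equations read

$$2c_0^{-1}\partial_\tau U+\frac\varepsilon\kappa|\rho\nabla U|^2=0,$$

$$2c_0^{-1}\partial_\tau W+\frac{2\varepsilon}\kappa(\rho\nabla U)\cdot(\rho\nabla W)=-\rho^2\Delta U-2\rho\,(\rho\nabla U)\cdot\nabla\log a_{c_0}.$$

The same argument gives regular solutions for bounded $\tau$. Integration at $\iota=0$ gives (11).

The characteristics are the continuations of the rays from $r(y)$. By Lemma 2.2(i), for the values (6) these solutions give the actual travel time and amplitude. They vanish along rays that have not met the lens, which proves the statement on the support. □

Define the nonvanishing function

$$E(y,p)=-\tfrac12j\gamma\,c_0(p)\,w_0(y,p)\quad(\gamma\neq0),\qquad E=-j\quad(\gamma=0).$$

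**Proposition 4.2.** *Let the profile $A$ belong to $S^\mu$ as a function of $\omega$, $\lambda$ and a real parameter $z$. Let $c$ and $f$ be given by (7) and (9). Then*

$$\mathcal R_cf(y,t)=\ell^{-1}G(y,p,\lambda,z,t'),\qquad t'=\frac{t-T_0(y,p)}\ell,$$

*where $G\in\kappa^{-2}S^{\mu-1}$ is supported in $|t'|\le C$, and*

$$\int G\,dt'-E(y,p)\,DA(\theta_r(y,p))\in\kappa S^{\mu-3}. \tag{12}$$

*Proof.* Write $G=G_0+G_1$, with $G_0=\ell\,\mathcal R_{c_0}f$. Integrate first in $\zeta/\ell$, using (5). This gives

$$G_0=\Lambda_h\int\Xi\big(y,p,\lambda,t',(\sigma/\ell)X;\ell\big)\Psi(X)\,dX,$$

with $\Xi$ smooth up to $\ell=0$ and a number $\Lambda_h\le\varepsilon^{-1}\kappa^{1-n}\sigma^{-1}=\kappa^{-7k-n-12}$. By (8) the moments of $\Psi$ of order less than $N$ vanish. Taylor's formula yields a factor $(\sigma/\ell)^N=\kappa^{3N}$, so that $G_0\in\kappa S^\mu$. The support in $t'$ is bounded; for $\gamma=0$ this uses $\int f=0$.

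Suppose $j=1$, and that the $c_0$-ray from $s(y)$ to a point $x$ of the needle with $|X|\ge\sigma$ meets the lens. Then $X=\pi_ev$ for a vector $v$ whose direction is within $O(\kappa)$ of $\theta_s(y,p)$, and hence in $K_s$. Thus $x\notin\operatorname{supp}f$. It follows that the source ray is unchanged on $\operatorname{supp}f$. For both values of $j$ we therefore have, on $\operatorname{supp}f$,

$$T_c=T_0+j\varepsilon\rho\,U,\qquad w_c=w_0\exp(j\gamma\varepsilon W/\kappa).$$

In the coordinates (10), $dx=\ell\rho^{n-2}\sigma J\,d\xi\,dZ\,d\tau$. The functions $J$, $\zeta/\ell$, $X/\sigma$ and

$$\Theta_u=\ell^{-1}\big(T_0(y,x)-T_0(y,p)+uj\varepsilon\rho\,U\big),\qquad0\le u\le1,$$

are regular. At $\iota=0$ they equal, respectively,

$$|e||\pi_e\theta|,\qquad\xi,\qquad\tau\pi_e\theta+\kappa Z,\qquad\xi\,e\cdot\nabla T_0(y,p).$$

Replace $(U,W)$ by $(uU,uW)$ and integrate the $u$-derivative from $0$ to $1$. With $d\mathfrak m=w_0J\varphi(\zeta/\ell)\Psi(X/\sigma)\,d\xi\,dZ\,d\tau\,du$ we obtain

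$$G_1=\frac j{\kappa^2|e|}\int\exp(uj\gamma\varepsilon W/\kappa)\Big(\gamma W-\kappa^2\frac\sigma\ell\,U\partial_{t'}\Big)\delta(t'-\Theta_u)\,d\mathfrak m\qquad(\gamma\ne0),$$

$$G_1=-\frac j{|e|}\int U\,\delta(t'-\Theta_u)\,d\mathfrak m\qquad(\gamma=0).$$

The integration is over a fixed compact set, on which $\tau\ge1/C$. Since $\partial_\xi\Theta_u\ge\frac14$, the delta function eliminates $\xi$. What remains of $\kappa^2G_1$ is an integral of $\Psi$ and its first derivatives, with regular arguments and regular coefficients. Hence $G_1\in\kappa^{-2}S^{\mu-1}$, and its support in $t'$ is bounded. Setting $\iota=0$ changes $G_1$ by an element of $\kappa^{-2}|\iota|S^{\mu-2}\subset\kappa S^{\mu-2}$.

It remains to compute $\int G_1dt'$ at $\iota=0$. Note that $\int P\,dZ=|\pi_e\theta|^{-1}$. For $\gamma=0$, (11) and (8) give

$$E\,|\pi_e\theta|\int_0^\infty\!\!\int P(Z)\Psi(\tau\pi_e\theta+\kappa Z)\,dZ\,d\tau=E\,|\pi_e\theta|^{-1}A(\omega_e(\theta))\mod\kappa S^{\mu-1}.$$

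For $\gamma\ne0$ we integrate by parts twice in $Z$ and obtain

$$\frac{E\,|\pi_e\theta|}{\kappa^2}\int_0^\infty\!\!\int\tau\,\Delta_ZP(Z)\,\Psi(\tau\pi_e\theta+\kappa Z)\,dZ\,d\tau=E\int_0^\infty\tau\,(\Delta_Z\Psi)(\tau\pi_e\theta)\,d\tau\mod\kappa S^{\mu-3}.$$

At the point $u\omega$, with $\omega=\omega_e(\theta)$, we have

$$\Delta_Z\Psi=(n-2)u^{-1}\psi'(u)A(\omega)+u^{-2}\psi(u)\Delta_{S_e}A(\omega).$$

Substitute $u=\tau|\pi_e\theta|$. The first term integrates to zero. By (8) the second gives $E\,|\pi_e\theta|^{-2}\Delta_{S_e}A(\omega)$. This proves (12). □

## 5. Superposition of needles

Fix $L>0$ such that the segment $I=\{zb\mid|z|\le L\}$ lies in $\Omega_0$. By (5), the equation $t=T_0(y,zb)$ defines coordinates $(y,z)$ on the data space for $z$ near $[-L,L]$. Let $\mathcal D$ be the space of smooth functions on $Y\times\mathbb R$ that are supported in $|z|\le L$.

From now on $1/h$ is a large integer. Consider the pairs $(i,\lambda)$ with

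$$\lambda\in h^2(\mathbb Z+\tfrac12),\qquad|\lambda|<\lambda_0 .$$

There are $O(h^{-2})$ of them. Assign to them the consecutive offsets $\vartheta=\kappa,\ \kappa+\kappa^2,\ \kappa+2\kappa^2,\dots$, so that $\kappa\le\vartheta\le\kappa(1+Ch^2)$. The *needles of level $h$* are those with direction $e(i,\lambda)$ and center

$$p=z'b+\vartheta(i,\lambda)v_1,\qquad z'\in\eta\mathbb Z\cap[-L,L]. \tag{13}$$

As sets, they do not depend on $k$.

**Lemma 5.1.** *The needles of all sufficiently small levels are pairwise disjoint. Let $c$ be a smooth speed as in Lemma 2.2, obtained from $c_0$ by inserting lenses in any collection of them. On each needle, $T_c$ and $w_c$ are the same as if only the lens of that needle were present.*

*Proof.* Let $x$ lie in a needle, and $x'$ in another needle or in $I$. We claim that $x-x'$ is nonzero and makes an angle less than $\alpha$ with some $\Pi_i$.

Suppose first that the two needles have the same $h,i,\lambda$. Then $x-x'$ differs by $O(\sigma)$ from a vector $m\eta b+\zeta e$, with $m$ a nonzero integer. This vector lies in $\Pi_i$ and has length at least $\eta|\lambda|/C\ge\eta h^2/(2C)$. The claim follows, since $\sigma/(\eta h^2)\to0$.

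In the other cases let $h$ be the larger of the levels, and give $I$ the offset $0$. The two offsets differ by at least $\kappa^2$. For distinct levels this holds because the offsets of all smaller levels are at most $\kappa(1+h)^{-4}(1+Ch^2)\le\kappa(1-h)$. Hence $x-x'$ differs by $O(\ell)=O(\kappa^3)$ from a vector in $\Pi_1$ of length at least $\kappa^2/C$. This proves the claim.

By Lemma 2.2(ii) and the choice of $\alpha$, the rays from $s(y)$ and $r(y)$ to $x$ avoid the union of $I$ and the other needles. This union is closed. Near these rays, $c$ thus agrees with the speed that has only the one lens. Lemma 2.2(i) completes the proof. □

Let $c_h$ be the speed that contains all lenses of level $h$. Then $\|c_h^{-1}-c_0^{-1}\|_{C^k}=O(\rho)$.

We define an approximate right inverse $\mathcal L_h$ of $\mathcal R_{c_h}$. Given $g\in\mathcal D$, extend it in $y$ by Seeley's operator [15], with compact support in a ball slightly larger than $Y$. Define $F$ on $S^{n-1}\times\mathbb R$ by

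$$F(\theta_r(y,zb),z)=\frac{b\cdot\nabla T_0(y,zb)}{E(y,zb)}\,g(y,z), \tag{14}$$

and by zero elsewhere. Lemma 3.1, applied for each $z$, gives profiles $A_{i,\lambda}(\cdot,z)$. In the needle (13) put the reflector with profile $A_{i,\lambda}(\cdot,z')$. Let $\mathcal L_hg$ be $h^2\eta$ times the sum of these reflectors.

**Proposition 5.2.** *Let $g\in S^\mu$, $\mu\ge0$, be supported in $|z|\le L'$, where $L'\le L$ may depend on $h$. Then $\mathcal R_{c_h}\mathcal L_hg-g$ belongs to $S^{\mu+1}$ and is supported in $|z|\le L'+C\kappa$. Moreover $\|\mathcal L_hg\|_{C^k}=O(h^{1-C_k})$, with an exponent $C_k$ that depends only on $k$ and $n$.*

*Proof.* The profiles belong to $S^{\mu-q}$ and vanish for $|z'|\ge L'$. The bound on $\mathcal L_hg$ follows from (9), since the needles are disjoint. By Lemma 5.1 and Proposition 4.2, the needles with given $(i,\lambda)$ contribute $h^2$ times

$$\frac\eta\ell\sum_{z'\in\eta\mathbb Z}G\Big(y,p,\lambda,z',\frac{t-T_0(y,p)}\ell\Big),\qquad p=z'b+\vartheta v_1. \tag{15}$$

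This gives the statement on the support.

The summand is bounded by a fixed power of $1/h$, and each derivative in $(y,t,z')$ costs at most a factor $1/\ell$. Since $\eta/\ell=\kappa$, Poisson's summation formula allows us to replace $\eta\sum_{z'}$ by $\int dz'$. The error is $O(h^\infty)$ in every $C^m$.

Put $t=T_0(y,zb)$ and take $t'$ as the variable of integration. Then $z'$ is a smooth function of $(y,z,\ell t',\vartheta)$, which equals $z$ when $\ell t'=\vartheta=0$. The integral becomes

$$\int\frac{G(y,p,\lambda,z',t')}{b\cdot\nabla T_0(y,p)}\,dt' .$$

We simplify it in three steps. First replace $\ell t'$ by $0$ in $z'$, and hence in $p$, with an error in $\ell\kappa^{-2}S^{\mu-q-2}$. Next apply (12), with an error in $\kappa S^{\mu-q-3}$. Finally replace $\vartheta$ by $0$, again with an error in $\kappa S^{\mu-q-3}$. By (6) all three errors belong to $S^{\mu+1}$. Thus, modulo $S^{\mu+1}$ and uniformly in $\lambda$, (15) equals

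$$\frac{E(y,zb)}{b\cdot\nabla T_0(y,zb)}\,DA_{i,\lambda}(\theta_r(y,zb),z).$$

The weights $h^2$ have a bounded sum. Each $\lambda$-derivative costs $1/h$, so Poisson's formula replaces $h^2\sum_\lambda$ by $\int d\lambda$ with an error $O(h^\infty)$ in every $C^m$. By (3) and (14), the sum over $i$ is then $g$. □

**Corollary 5.3.** *Let $g\in S^0$ be supported in $|z|\le L-h^2$. For small $h$ there is a smooth function $f$, supported in the needles of level $h$, such that $\|f\|_{C^k}\le h^{-C_k}$, and such that $\mathcal R_{c_h}f-g$ lies in $\mathcal D$ and is $O(h^\infty)$ in every $C^m$.*

*Proof.* Put $g^{(0)}=g$ and $g^{(m+1)}=g^{(m)}-\mathcal R_{c_h}\mathcal L_hg^{(m)}$. For fixed $m$ and small $h$, the family $g^{(m)}$ belongs to $S^m$ and is supported in $|z|\le L-h^2+Cm\kappa\le L$. Hence there are numbers $h^{(m)}\downarrow0$ such that, for $h\le h^{(m)}$,

$$g^{(3m)}\in\mathcal D,\qquad\|g^{(3m)}\|_{C^m}\le h^m,\qquad\Big\|\sum_{m'<3m}\mathcal L_hg^{(m')}\Big\|_{C^k}\le h^{-C_k}.$$

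Let $f$ be the last sum, with $m$ the largest integer for which $h\le h^{(m)}$. □

It is essential in what follows that the exponent $C_k$ does not depend on the accuracy.

## 6. The kernel of the transform

We use one level of needles for each term of an expansion of the data.

**Lemma 6.1.** *There are $g_l\in\mathcal D$ and linear functionals $\Lambda_l$ on $\mathcal D$, $l\ge1$, such that $g=\sum_l\Lambda_l(g)g_l$ for all $g\in\mathcal D$. The function $g_l$ is supported in $|z|\le L-1/(Cl)$, and $\|g_l\|_{C^m}\le C_ml^m$. We have $|\Lambda_l(g)|\le C\|g\|_{C^0}$. Moreover $\Lambda_l(g)=O(l^{-\infty})$, uniformly for $g$ in a subset of $\mathcal D$ that is bounded in every $C^m$.*

*Proof.* Take a dyadic partition of unity $(\chi_m)$ on $(-L,L)$, with $L-|z|$ comparable to $2^{-m}$ on $\operatorname{supp}\chi_m$. Take cutoffs $\tilde\chi_m$ of the same kind with $\tilde\chi_m\chi_m=\chi_m$. Extend $g$ in $y$ as above, expand $\chi_mg$ in a real Fourier series on a fixed cube in $(y,z)$, and multiply the series by $\tilde\chi_m$.

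The $g_l$ are the products of $\tilde\chi_m$ with the sines and cosines of index $\mathbf k\in\mathbb Z^n$, ordered by the size of $2^m+|\mathbf k|$. This size lies between $l^{1/(n+1)}/C$ and $Cl$. The coefficients decrease rapidly in $2^m+|\mathbf k|$, because $g$ is smooth and vanishes to infinite order at $z=\pm L$. □

**Theorem 6.2.** *Let $n\ge3$ and $\gamma\in\mathbb R$, and let the smooth speed $c_0$ satisfy Assumptions 1 and 2. There is a closed ball $Y$ about $y_0$ with the following property. For every open neighborhood $\Omega$ of the origin, every integer $k_0$ and every $\epsilon_0>0$, there is a smooth speed $c$ with*

$$c-c_0\in C_c^\infty(\Omega),\qquad\|c-c_0\|_{C^{k_0}}<\epsilon_0,$$

*and an infinite dimensional space of functions $f\in C_c^\infty(\Omega)$ such that $R_cf=0$ on $Y\times\mathbb R$. On the supports of these functions the travel times from $s(y)$ and $r(y)$, $y\in Y$, are smooth.*

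*Proof.* The ball $Y$ was fixed in section 3. We may assume that $\Omega\subset\Omega_0$ and $k_0\ge3$, and we choose $L$ so that $I\subset\Omega$. The last assertion will then follow from Lemma 2.2.

We first choose the data to be cancelled. Let $\Omega_1\subset\Omega$ be a ball with center $\vartheta_1v_1$, where $\vartheta_1>0$ is small, and with radius small compared with $\vartheta_1$. Take linearly independent functions $f^0_1,f^0_2,\ldots\in C_c^\infty(\Omega_1)$ with integral zero. Then $u_i=\mathcal R_{c_0}f_i^0$ belongs to $\mathcal D$. Multiplying by constants, we arrange that $\|u_i\|_{C^i}\le1$. The sequence $(u_i)$ is then bounded in every $C^m$.

Chords from $\Omega_1$ to a small neighborhood of $I$ make an angle less than $\alpha$ with $\Pi_1$. As in Lemma 5.1, lenses of sufficiently small levels therefore do not change $T_c$ or $w_c$ on $\Omega_1$.

The functions $g_l$ with $l\le1/h$ form a family in $S^0$. For small $h$ they are supported in $|z|\le L-h^2$. For each $k\ge3$, Corollary 5.3 gives speeds $c_h^k$, functions $f^k_{h,l}$, and errors

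$$\tilde g^k_{h,l}=\mathcal R_{c_h^k}f^k_{h,l}-g_l\in\mathcal D,\qquad\|\tilde g^k_{h,l}\|_{C^m}\le C_{k,m}h^3 .$$

Let $D_m$ be the maximum of $1$ and the $C_{k,m}$ with $3\le k\le m$. There are numbers $h(k)>0$ such that, for $h\le h(k)$, $l\le 1/h$ and all $m$,

$$\|\tilde g^k_{h,l}\|_{C^m}\le D_mh^2,\qquad\|(c_h^k)^{-1}-c_0^{-1}\|_{C^k}\le h^2,\qquad\|f^k_{h,l}\|_{C^k}\le h^{-C_k}. \tag{16}$$

Indeed, the first inequality is clear for $m\ge k$, and for $m<k$ it holds once $C_{k,k}h\le1$. The constants $D_m$ do not depend on $k$.

Put $h_l=1/(l+l_0)$, with $l_0$ a large integer. Let $k_l\ge k_0$ be any nondecreasing sequence of integers with $h_l\le h(k_l)$. Write $c_l,f_l,\tilde g_l$ for the objects above with $h=h_l$ and $k=k_l$, and define

$$\mathcal Kg=\sum_l\Lambda_l(g)\,\tilde g_l .$$

By (16) and Lemma 6.1,

$$\|\mathcal Kg\|_{C^m}\le CD_m\,l_0^{-1}\|g\|_{C^0}.$$

For $l_0\ge2CD_0$, the Neumann series for $\tilde u_i=(1+\mathcal K)^{-1}u_i$ converges in every $C^m$. The functions $\tilde u_i\in\mathcal D$ satisfy bounds in every $C^m$ that depend neither on $i$ nor on the sequence $(k_l)$. By Lemma 6.1,

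$$|\Lambda_l(\tilde u_i)|\le\delta_l,\qquad\delta_l=O(l^{-\infty}),$$

with a sequence $\delta_l$ that is also independent of $i$ and of $(k_l)$.

We now choose $(k_l)$. For fixed $k$ the inequalities

$$h_l\le h(k),\qquad\delta_l\,h_l^{-C_k}\le l^{-2}$$

hold for all large $l$. Start with $k_l=k_0$, and increase $k_l$ by one only at an index from which both inequalities hold for the new value. In this way $k_l\to\infty$. By (16) the series

$$c^{-1}=c_0^{-1}+\sum_{l\ge1}(c_l^{-1}-c_0^{-1}),\qquad f^1_i=\sum_{l\ge1}\Lambda_l(\tilde u_i)f_l$$

converge in every $C^m$. For large $l_0$ all their terms are supported in a fixed compact subset of $\Omega\setminus\Omega_1$. Also $\|c^{-1}-c_0^{-1}\|_{C^{k_0}}\le1/l_0$, so that $\|c-c_0\|_{C^{k_0}}<\epsilon_0$ and Lemma 2.2 applies.

By Lemma 5.1, $\mathcal R_cf_l=g_l+\tilde g_l$. Hence

$$\mathcal R_cf_i^1=\tilde u_i+\mathcal K\tilde u_i=u_i=\mathcal R_cf^0_i .$$

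The functions $f_i^0-f_i^1$ thus lie in the kernel. They are linearly independent, because their restrictions to $\Omega_1$ are the $f_i^0$. □

**Remark 6.3.** The Bolker condition is stable under small perturbations of the speed. If $c_0$ satisfies the hypotheses of Theorem 2.1, then for $k_0$ large and $\epsilon_0$ small the speed $c$ satisfies all of them except analyticity.

**Remark 6.4.** The theorem does not cover $n=2$, where there is no azimuth variable. Nor does it cover wide angular apertures, or data in which source and receiver vary independently. It concerns the transform (2), and makes no assertion about the exact linearization of the wave equation.

## 7. Spheres and ellipsoids

Let $c_0=1$, let the receivers be $r(y)=(y,0)$, and take the scattering point in the half space $x_n>0$. Assumptions 1 and 2 hold in each of the following cases:

- zero offset, $s(y)=r(y)$;
- common offset, $s(y)=(y+y_1,0)$ with $y_1\ne0$;
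- a fixed source on $x_n=0$ other than $r(y_0)$.

In the last two cases the isochrones are Riemannian ellipsoids, and Theorem 6.2 shows that the local form of Romanov's problem has no uniqueness for smooth speeds.

For zero offset and $\gamma=1$, equation (1) shows that $R_cf(y,2t)$ is a nonzero multiple of the mean of $c^2f$ over the sphere of radius $t$ about $r(y)$, taken with respect to the take-off direction. For $\gamma=0$ it is half the integral of $c^nf$ over that sphere with respect to Riemannian area.

**Corollary 7.1.** *Let $n\ge3$ and let $\Sigma$ be any bounded subset of the hyperplane $x_n=0$. There are a smooth metric $c^{-2}dx^2$ and a nonzero smooth function $f$, with $c-1$ and $f$ supported in a ball in $x_n>0$, such that the integral of $f$ over every geodesic sphere with center in $\Sigma$ vanishes. The metric can be taken arbitrarily close to the Euclidean one in $C^\infty$. The same statement holds for means over the take-off direction.*

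*Proof.* Apply Theorem 6.2 with $y_0=0$, the scattering point $(0,\dots,0,1)$, and $\gamma=0$ or $\gamma=1$. Multiply a nonzero null function by $c^n$ or $c^2$, respectively. Finally dilate $\mathbb R^n$ by a factor, at least $1$, for which the image of $Y\times\{0\}$ contains $\Sigma$. □
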